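\documentclass{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\len}{\mathcal{H}^1}

\title{Maximal distance minimizers for a convex curve:\\ the sharp horseshoe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a compact set $M\subset\R^2$ and $r>0$, a \emph{maximal distance minimizer} is a shortest closed connected set that passes within distance $r$ of every point of $M$. We prove that if $M$ is a closed convex curve with radius of curvature at least
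\[
(1+\sqrt6-\sqrt2)\,r\approx 2.035\,r,
\]
then every minimizer is a horseshoe. The constant is optimal: for any smaller one the statement fails on all sufficiently long stadiums.
\end{abstract}

\section{Introduction}

Fix $r>0$. We say that a closed set $\Sigma\subset\R^2$ \emph{covers} a compact set $M\subset\R^2$ if
\[
\max_{y\in M}\dist(y,\Sigma)\le r .
\]
The next problem goes back to~\cite{BOS}, and its basic theory was developed in~\cite{MPS,PS}.

\begin{problem}
Among the closed connected sets $\Sigma$ that cover $M$, find those of least length $\len(\Sigma)$.
\end{problem}

Its solutions are called \emph{minimizers}. They exist, have finite length and contain no cycles~\cite{PS}. They are known explicitly for very few natural sets $M$. One is the boundary of a rectangle with small $r$, treated by Cherkashin, Gordeev, Strukov and Teplitskaya~\cite{rectangle}. The other main example is a convex curve of small curvature.

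\begin{definition}
A closed convex curve $M$ has \emph{radius of curvature at least $R$} if $N:=\conv M$ is the closed $R$-neighborhood of a compact convex set. If that set is a segment, $M$ is an \emph{$R$-stadium}. For $r<R$ put $N_r:=\{x\in N:\dist(x,M)\ge r\}$. The \emph{horseshoe} with apex $a\in M$ is
\[
H(a):=\partial\conv(N_r\cup\{a\})\setminus B_r(a),
\]
where $B_r(a)$ is the open disc. It consists of an arc of $\partial N_r$ and two tangent segments.
\end{definition}

For a $C^2$ curve the first condition means that the curvature is at most $1/R$, by Blaschke's rolling theorem.

\begin{theorem}[Cherkashin -- Teplitskaya~\cite{CT}]\label{th:CT}
If a closed convex curve has radius of curvature at least $5r$, or is a circle of radius greater than $4.98r$, then each of its minimizers is a horseshoe.
\end{theorem}

Long stadiums show that $5$ cannot be replaced by a number below $1.75$, see~\cite{smooth,overview}. The question of the true constant is raised in~\cite[Section~7]{rectangle}. It is asked again in~\cite[Question~1.2]{open}, once for general curves and once for stadiums. We show that the two constants coincide, and we find their value.

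\begin{theorem}\label{th:main}
Let $R_*:=1+\sqrt6-\sqrt2=2.03527\dots$
\begin{itemize}
\item[(i)] Let $M$ be a closed convex curve with radius of curvature at least $R_*r$. Then the minimizers for $M$ are exactly the horseshoes $H(a)$ whose apex minimizes the perimeter of $\conv(N_r\cup\{a\})$ over $a\in M$.
\item[(ii)] Let $r<R<R_*r$, and let $M$ be the $R$-stadium around a segment of length $D$. There is $\eta=\eta(R/r)>0$ such that for all large $D$ the minimizers for $M$ have length at most $(2-\eta)D$. In particular, for large $D$ no horseshoe is a minimizer.
\end{itemize}
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[very thick] (-1.5,2.2)--(1.5,2.2) arc(90:-90:2.2)--(-1.5,-2.2) arc(270:90:2.2);
\draw[very thick,blue] (.875,1.716)--(2.080,1.050) arc(61.08:-90:1.2)--(-1.5,-1.2) arc(270:118.92:1.2)--(-.875,1.716);
\draw[dashed] (-.875,1.716)--(0,2.2) node[above]{$a$}--(.875,1.716);
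\begin{scope}[shift={(6,0)}]
\draw[very thick] (0,2)--(16,2) (0,-2)--(16,-2);
\foreach \x in {4,12}{
\begin{scope}[shift={(\x,0)}]
\draw[very thick,blue] (-3.051,1.684)--(-1,1)--(-.259,1.034)--(0,.885)--(.259,1.034)--(1,1)--(3.051,1.684);
\draw[very thick,blue] (-4,-1)--(-1,-1)--(-.259,-1.034)--(0,-.885)--(.259,-1.034)--(1,-1)--(4,-1);
\draw[very thick,blue] (0,.885)--(0,-.885);
\draw[dashed] (-4,2)--(-3.051,1.684) (4,2)--(3.051,1.684);
\end{scope}}
\end{scope}
\end{tikzpicture}
\caption{A horseshoe, and a piece of the set that beats it on a long stadium when $R<R_*r$.}
\label{fig:main}
\end{figure}

\paragraph{Structure of the paper.} Subsections~\ref{sec:energetic}--\ref{sec:steiner} collect the known facts and the notation that we use. Section~\ref{sec:stadium} proves part~(ii). Sections~\ref{sec:faces}--\ref{sec:bridges} prove part~(i), and Section~\ref{sec:conclusion} lists further questions.

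\paragraph{Outline of the proof.} Join every point of $M$ to its nearest points of a minimizer $\Sigma$. In Section~\ref{sec:faces} we show that these segments and $\Sigma$ bound convex regions, called faces, each of which contains one gap of $\Sigma$. A horseshoe has one face. Every further gap saves some length, but forces $\Sigma$ to enter $N_r$. Proposition~\ref{prop:perimeter} reduces the theorem to a comparison of these two effects.

Inside $N_r$ the minimizer consists of locally minimal trees, each of which cuts $N_r$ into convex cells. Section~\ref{sec:iso} gives isoperimetric inequalities for the cells. In Section~\ref{sec:trees} we add them up, as is done in honeycomb-type theorems~\cite{FT,Hales}. We find that a tree costs more than its gaps save. The only possible exception is an H-shaped tree like those in Fig.~\ref{fig:main}, which we call a bridge.

Section~\ref{sec:bridges} deals with bridges by a direct exchange, and this is where the value $R_*$ appears. No computer search is used. The decimal constants below are values of explicit elementary functions.

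\subsection{Energetic points}\label{sec:energetic}

A point $x$ of a minimizer $\Sigma$ is \emph{energetic} if for every $\rho>0$ the set $\Sigma\setminus B_\rho(x)$ fails to cover $M$. We need two facts from~\cite{MPS,PS}.
\begin{itemize}
\item[(a)] If $x$ is energetic, then some $y\in M$ satisfies $|xy|=\dist(y,\Sigma)=r$.
\item[(b)] Near a non-energetic point $x$ the minimizer is either a segment with $x$ inside it or a \emph{regular tripod}, that is, three segments leaving $x$ at angles $2\pi/3$.
\end{itemize}
In particular, every endpoint of $\Sigma$ is energetic.

\begin{theorem}[Teplitskaya~\cite{Tep}, Gordeev -- Teplitskaya~\cite{GT}]\label{th:reg}
A planar minimizer is a finite union of simple curves. At each of its points every branch has a tangent ray, and the angles between these rays are at least $2\pi/3$. Near a point with three branches the minimizer is a regular tripod.
\end{theorem}

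Thus $\Sigma$ is topologically a finite tree. Projection onto $N$ shows that $\Sigma\subset N$, see~\cite[Section~2]{rectangle}.

\subsection{Notation}

From now on $r=1$ and $K:=N_r$. We write $[xy]$ and $]xy[$ for closed and open segments, $\Per$ for perimeter, and $t_+:=\max(t,0)$. Put
\[
h:=R_*-1=\frac1{\cos(\pi/12)}=4\sin\frac{\pi}{12}=1.035276\dots,\qquad \pi h=3.252416\dots,\qquad \Delta:=0.063 .
\]
Outside Section~\ref{sec:stadium} we work under the assumption of part~(i). Then $K$ is the closed $h$-neighborhood of a compact convex set $K_0$. So $\partial K$ is a $C^1$ curve, and its arc length $s$ and tangent angle $\theta$ satisfy $ds\ge h\,d\theta$. The \emph{turning} of an arc is the increment of $\theta$ along it, and its \emph{chord} is the distance between its ends.

\begin{lemma}\label{lem:arcs}
Let an arc of $\partial K$ have length $p$, turning $\beta$, chord $c$ and diameter $d$.
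\begin{itemize}
\item[(i)] If $d<2h$, then $h\beta\le p\le 2h\arcsin\frac d{2h}$. If both the arc and its complement have length at least $\pi h$, then $c\ge2h$.
\item[(ii)] If $\beta\le\pi/2$, then $d=c$. If $\beta\le3\pi/4$, then $c\ge (d+h)/\sqrt{2+2h^2/d^2}$. This bound exceeds $3.9$ for $d\ge4.7$, and exceeds $4$ for $d\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\beta\le\pi$, projection onto the middle tangent direction and concavity of the sine give
\[
c\ge 2h\sin\frac\beta2+(p-h\beta)\cos\frac\beta2\ge 2h\sin\frac{\min(p,\pi h)}{2h}.
\]
Applying this to the arc, its subarcs or its complement gives (i).

For (ii), suppose that $\beta\le3\pi/4$ and $d>c$. A diameter $[vw]$ then joins an end $v$ of the arc to an inner point $w$, and it is normal to the arc at $w$. Let $\alpha$ be its angle with the arc at $v$. From $v$ to $w$ the arc turns by $\pi/2+\alpha$. It first moves away from the line $vw$ by at most $d\tan\alpha$, and during the last quarter turn it comes back by at least $h$. So $\tan\alpha\ge h/d$ and $\beta>\pi/2$. Beyond $w$ the arc turns by at most $\pi/4-\alpha$. Hence $c\ge d\cos(\pi/4-\alpha)$, which gives the stated bound.
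\end{proof}

\subsection{Steiner problem}\label{sec:steiner}

A \emph{full tree} is a finite plane tree with straight edges in which every vertex is either a leaf, called a \emph{terminal}, or the center of a regular tripod, called a \emph{branching point}. A shortest connected set containing a given finite set $Z$ lies in $\conv Z$. It is a union of full trees with terminals in $Z$, which meet only at terminals~\cite{GP}.

We also use the construction behind Melzak's algorithm~\cite{Melzak}. Let $\angle zVz'=2\pi/3$, and let $zz'E$ be the equilateral triangle on the side of $[zz']$ opposite to $V$. Then $[VE]$ bisects the angle at $V$, and $|VE|=|Vz|+|Vz'|$. If $q$ is the common point of $[VE]$ and $[zz']$, it follows that
\begin{equation}\label{eq:melzak}
|Vz|+|Vz'|-|Vq|\ge\frac{\sqrt3}2|zz'|,\qquad |Vq|\le\frac{|zz'|}{2\sqrt3}.
\end{equation}

\section{Horseshoes and long stadiums}\label{sec:stadium}

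We first check that a horseshoe covers $M$. For $y\in M$, the unit normal segment from $y$ to $K$ meets $\partial\conv(K\cup\{a\})$ at a point $q$. Either $q\in H(a)$, or $q\in[ax]$ for an end $x$ of $H(a)$. In the second case
\begin{equation}\label{eq:cover}
|qx|=1-|aq|\le\dist(q,K)=1-|yq|,
\end{equation}
so $|yx|\le1$. Therefore every minimizer has length at most
\[
L_0:=\min_{a\in M}\len(H(a))=\min_{a\in M}\Per\conv(K\cup\{a\})-2 .
\]

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let the straight sides of $M$ lie on the lines $y=\pm R$. We modify $\partial K$ in disjoint windows $|x-x_0|\le w$, where $w$ is large, using two operations.

To make a \emph{gap}, replace the upper side of $\partial K$ in the window by two segments. They start at its ends, point at $(x_0,R)$, and stop at distance $1$ from that point. By~\eqref{eq:cover} the curve $M$ is still covered. The length drops by at least $2-1/w$.

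To make a \emph{rung} when $R<2$, add the vertical chord of $K$ at $x_0$. It costs $2R-2<2$. When $R\ge2$, replace the upper side in the window by the polygonal chain with the same ends and with inner vertices
\[
\Big(x_0-\sin\frac\pi{12},\,R-\cos\frac\pi{12}\Big),\qquad
V=\Big(x_0,\,R-\cos\frac\pi{12}-\frac1{\sqrt3}\sin\frac\pi{12}\Big),\qquad
\Big(x_0+\sin\frac\pi{12},\,R-\cos\frac\pi{12}\Big).
\]
Change the lower side symmetrically, and join $V$ to its mirror image. A junction of this shape also occurs in the earlier stadium example, see~\cite{open}. The two outer vertices cover the upper side of $M$ for $|x-x_0|\le\sin\frac\pi{12}$, and elsewhere the chain is within vertical distance $1$ of it. This rung costs at most
\[
2\Big(R-\cos\frac\pi{12}-(2-\sqrt3)\sin\frac\pi{12}\Big)+\frac1w=2(R-h)+\frac1w .
\]

Since $R-h<1$, we can fix $w$ so that a rung and a gap together save a positive length. Alternate rungs and gaps along the stadium, as in Fig.~\ref{fig:main}. The resulting set is connected and covers $M$, and its length is at most $(2-\eta)D$ for large $D$. A horseshoe has length at least $\Per K-2>2D-2$.
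\end{proof}

\section{Faces of a minimizer}\label{sec:faces}

In the rest of the paper $M$ satisfies the assumption of part~(i), and $\Sigma$ is a minimizer for $M$.

\begin{lemma}\label{lem:onM}
Every point of $\Sigma\cap M$ is an endpoint of $\Sigma$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma\cap M$ be energetic, and take $y$ as in (a). The segment $[xy]$ is not normal to $M$, since otherwise $y\in K$. The tangent rays of $\Sigma$ at $x$ lie in the inner half-plane and make angles of at least $\pi/2$ with $[xy]$. So they lie in a quadrant, and by Theorem~\ref{th:reg} there is only one of them.

A non-energetic point of $\Sigma\cap M$ lies inside a segment of $\Sigma\cap M$. The ends of a maximal such segment are energetic, so they are endpoints of $\Sigma$. Then $\Sigma$ is this segment, which cannot cover $M$.
\end{proof}

\subsection{Spokes and faces}

A \emph{spoke} is a segment $[ax]$ with $a\in M$, $x\in\Sigma$ and $|ax|=\dist(a,\Sigma)$. Spokes have length at most $1$, so they miss $\Int K$. By the triangle inequality two spokes do not cross.

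Walk once around the tree $\Sigma$. This gives a closed curve $\Gamma$ of length $2\len(\Sigma)$. Each spoke reaches $\Sigma$ from a definite side, that is, at a definite moment of the walk. These moments form a closed set, and they depend monotonically on $a\in M$.

Consider a complementary interval of this set. By monotonicity, its ends are reached by spokes $[ax_1]$ and $[ax_2]$ from one point $a$. Every endpoint of $\Sigma$ receives a spoke, so during the interval the walk traces a simple arc $P$. This arc and the two spokes bound a Jordan domain $X\subset N$, which contains no points of $\Sigma$ or of spokes. We label the points so that $x_1,a,x_2$ follow counterclockwise on $\partial X$.

If $X$ meets $\Int K$, we call it a \emph{face}, with \emph{apex} $a$ and \emph{path} $P=P_X$.

\begin{lemma}\label{lem:faces}
\begin{itemize}
\item[(i)] Faces are convex.
\item[(ii)] The connected components of $\Int K\setminus\Sigma$ are the sets $C_X:=X\cap\Int K$, where $X$ is a face.
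\item[(iii)] The common part of the paths of two faces, if nonempty, is a segment of length at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A closed connected locally convex set is convex, so it suffices to check local convexity of $\overline X$. It is clear at $a$, inside the spokes and at branching points. Suppose it fails at another point of $P$. Then arbitrarily close to that point there are $v,w\in\partial X$ such that $]vw[$ misses $\overline X$. The segment $[vw]$ and a short arc of $\partial X$ bound a domain in $\Int N\setminus X$. Apart from $[ax_1]$ and $[ax_2]$, every spoke ending inside this arc passes through the domain, so it meets $[vw]$.

If $v,w\in P$, replace the arc by $[vw]$. The new set is connected, covers $M$ and is shorter, a contradiction.

Otherwise, say, $v\in\,]ax_1[$ and $w\in P$. Then the angle of $X$ at $x_1$ is at least $\pi$. A spoke makes an angle of at least $\pi/2$ with each tangent ray, so by Theorem~\ref{th:reg} the point $x_1$ is an endpoint of $\Sigma$. We now argue as in~\cite[Proposition~4.2]{rectangle}. Take $x'\in[aw]$ with $|ax'|=|ax_1|$, and replace the arc of $P$ from $w$ to $x_1$ by the shorter segment $[wx']$. A spoke $[yx]$ ending on the removed arc meets $[aw]$ at a point $q$. Either $q\in[wx']$, or $|qx'|=\dist(a,\Sigma)-|aq|\le|qx|$. In both cases $y$ is still covered, again a contradiction.

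(ii) In $\Gamma$, replace the arc of every complementary interval by its segment $[x_1x_2]$. The new curve can be moved to $M$ along segments that stay in unit discs centered on $M$. So it winds once around each point of $\Int K$. The curve $\Gamma$ has winding number zero around each point outside $\Sigma$. Hence each point of $\Int K\setminus\Sigma$ lies in a face, and (i) gives the claim.

(iii) This exchange comes from~\cite{CT}. The common part is a segment by (i). There are no branching points inside it, and no spoke ends there. Delete it and add the segment $[x_1x_2]$ of one of the two faces, whose length is at most $2$. The new set is connected and covers $M$.
\end{proof}

\subsection{The gain of a face}

Until the last step of the proof we assume that $\Sigma$ meets $\Int K$. The closure of a connected component of $\Sigma\cap\Int K$ is called a \emph{cluster}. By (a), (b) and Theorem~\ref{th:reg}, a cluster is a full tree with terminals on $\partial K$. By Lemma~\ref{lem:faces}, its edges have length at most $2$. There are at most countably many clusters and faces.

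Let $X$ be a face. Going along $P$ from $x_1$ to $x_2$, let $z$ and $z'$ be the first and the last points of $\overline{P\cap\Int K}$. Let $P_1$ be the part of $P$ from $x_1$ to $z$, and $P_2$ the part from $z'$ to $x_2$.

\begin{definition}
The \emph{base} of $X$ is the counterclockwise arc $B$ of $\partial K$ from $z$ to $z'$. The \emph{gain} of $X$ is
\[
g(X):=|x_1x_2|+\len(B)-\len(P_1)-\len(P_2).
\]
\end{definition}

Central projection from a point of $C_X$ maps the arc $P_1\cup[x_1a]\cup[ax_2]\cup P_2$ onto $B$. So $B\subset\partial C_X$, bases do not overlap, and no terminal of a cluster lies inside a base. The triangle inequality gives $g(X)\le2\len(B)$. Thus the numbers $g(X)_+$ are summable, and one of them is the largest.

\begin{proposition}\label{prop:perimeter}
For every face $X_0$,
\[
2\len(\Sigma)\ge 2L_0+2\len(\Sigma\cap\Int K)-\sum_{X\ne X_0}g(X).
\]
\end{proposition}

\begin{proof}
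Let $a_0$ be the apex of $X_0$. In $\Gamma$, replace the path of $X_0$ by its two spokes, and the path of every other face by its segment $[x_1x_2]$. The new curve contains $a_0$ and covers $M$. So its convex hull contains $K\cup\{a_0\}$, and its length is at least $L_0+2$. Hence
\begin{equation}\label{eq:tour}
2\len(\Sigma)\ge L_0+\len(P_{X_0})+\sum_{X\ne X_0}\big(\len(P_X)-|x_1x_2|\big).
\end{equation}
Between $z$ and $z'$, each piece of $P_X$ outside $\Int K$ is at least as long as the arc of $\partial K$ beneath it. So
\[
\len(P_X)\ge\Per C_X+\len(P_1)+\len(P_2)-\len(B)=\Per C_X+|x_1x_2|-g(X).
\]
For $X_0$, replacing $B$ in $\partial K$ by $P_1$, the two spokes and $P_2$ gives a curve that surrounds $K$ and passes through $a_0$. Its length is at least $L_0+2$, so
\[
\len(P_{X_0})\ge\Per C_{X_0}+L_0-\Per K .
\]
Substitute these bounds into~\eqref{eq:tour}. It remains to use $\sum\Per C_X=\Per K+2\len(\Sigma\cap\Int K)$, which follows from Crofton's formula.
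\end{proof}

\subsection{Upper bounds for the gain}

Put
\[
k(t):=4\cos\frac t2-2\sin t,\qquad G_t(d):=k(t)+(1-\cos t)\,d,\qquad t_0:=\arccos(1-\sqrt3)\approx137.06^\circ .
\]

\begin{lemma}\label{lem:gain}
Let the base of a face $X$ lie in an arc $A\subset\partial K$ of diameter at most $d$.
\begin{itemize}
\item[(i)] If $\pi/6\le t\le t_0$ and the angle $\theta$ is measured from a suitable point of $A$, then
\[
g(X)\le k(t)+\int_A\big(1-\cos((t-|\theta|)_+)\big)\,ds .
\]
\item[(ii)] $g(X)\le G_t(d)$ for $\pi/6\le t\le\pi/2$. The same holds for $t=2\pi/3$ if $d\le1.12$, and for $t=t_0$ if $d\le0.72$.
\item[(iii)] $g(X)\le4-2\sin t+(1-\cos t)d$ for $0\le t\le\pi/2$. In particular, $g(X)\le4$.
\item[(iv)] $g(X)\le2d-0.255\,d^3$ if $d\le0.55$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Place the origin at $a$. Let $e$ be the counterclockwise unit tangent to $M$ at $a$, and $n$ the inner unit normal. Write
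\[
x_1=\rho(-e\sin\varphi_1+n\cos\varphi_1),\qquad x_2=\rho(e\sin\varphi_2+n\cos\varphi_2),\qquad
\sigma=\frac{\varphi_1+\varphi_2}2,\qquad \chi=\frac{\varphi_1-\varphi_2}2 .
\]
Here $\rho\le1$, $\sigma>0$ and $\sigma+|\chi|\le\pi/2$.

On the universal cover of $\R^2\setminus\Int K$, let $s(x)$ and $\theta(x)$ be the coordinates of the point of $\partial K$ nearest to $x$, with $s(a)=\theta(a)=0$. The vector from the nearest point of $K_0$ to $x$ is a $1$-Lipschitz function of $x$, and at $a$ it has length $1+h>2$. Hence $|\theta(x_i)|<\pi/6$.

Put $f(x):=\langle e\cos t+n\sin t,\,x\rangle$ where $\theta(x)\le t$, and extend $f$ continuously by $s(x)+\mathrm{const}$ where $\theta(x)\ge t$. This function is $1$-Lipschitz along paths, so $\len(P_2)\ge f(z')-f(x_2)$. In other words,
\[
s(z')-\len(P_2)\le f(x_2)-\sin t+\int_0^{s(z')}\big(1-\cos((t-\theta)_+)\big)\,ds .
\]
For $t\ge\pi/6$ we have $f(x_2)=\rho\sin(\varphi_2+t)$. Add the mirror inequality for $P_1$. If $B$ does not contain the point $s=0$, the arc between that point and $B$ contributes a nonpositive amount, because $\cos(t+|\theta|)\le\cos((t-|\theta|)_+)$. So for $\pi/6\le t\le\pi$,
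\begin{equation}\label{eq:gain}
g(X)\le E-2\sin t+\int_B\big(1-\cos((t-|\theta|)_+)\big)\,ds,\qquad E:=2\rho\big(\sin\sigma+\sin(\sigma+t)\cos\chi\big).
\end{equation}
The integral can only grow if we measure $\theta$ from a point of $B$ where $|\theta|$ is least, and then pass from $B$ to $A$.

It remains to show that $E\le4\cos\frac t2$. Put $v:=\pi-t$. If $\sigma\le v$, then $E\le2\sin\sigma+2\sin(\sigma+t)\le4\cos\frac t2$. If $\sigma=v+\delta$ with $\delta>0$, then $\cos\chi\ge\sin\sigma\ge\sin v$, and so
\[
E/2\le\sin v+(\cos v-\sin v)\sin\delta\le\max(\sin v,\cos v).
\]
For $t\le t_0$ the last expression is at most $2\sin\frac v2=2\cos\frac t2$.

(ii) For $0\le\theta\le t$, the inequality $1-\cos(t-\theta)\le(1-\cos t)\cos\theta$ holds whenever $\tan\frac\theta2\le\sin t$. This condition is automatic for $t\le\pi/2$. In the other two cases it follows from $|\theta|\le2\arcsin\frac d{2h}$. The integral of $\cos\theta$ over the subarc $|\theta|\le t$ is a projection of a chord, so it is at most $d$.

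(iii) Repeat the same argument with the bounds $|x_1x_2|\le2$ and $f(x_2)\le1$. They hold for every $t$ and replace $E$ by $4$.

(iv) Take $v=4d/3$ and $t=\pi-v$. If $\sigma\le v$, the proofs of (i) and (ii) apply. With $u=v/2$ they give
\[
g(X)\le4\sin u\,(1-\cos u)+2d-2d\sin^2u\le2d-\frac8{27}d^3+\frac{32}{243}d^5\le2d-0.255\,d^3 .
\]
Now let $\sigma>v$. By Lemma~\ref{lem:arcs}, $p:=\len(B)\le d+0.041\,d^3$. If $\rho\le1/2$, then $\len(P_i)\ge1-\rho$ gives $g(X)\le p$, which is enough. Otherwise note that $P_1\cup B\cup P_2$ joins $x_1$ to $x_2$ in $N\setminus B_\rho(a)$, so its length is at least $2\rho\sigma$. Hence
\[
g(X)\le2p-2\rho(\sigma-\sin\sigma)\le2p-(v-\sin v)\le 2d+0.082\,d^3-0.38\,d^3 .\qedhere
\]
\end{proof}

\section{Isoperimetric estimates}\label{sec:iso}

For a convex body $C$ and $b>0$, let $C_{-b}$ be the set of centers of the discs of radius $b$ contained in $C$. Put
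\[
\Psi_b(C):=\Per C-\frac{\area C-\area C_{-b}}b,\qquad
\Lambda_b(d):=\int_0^{\min(d,2b)}\sqrt{4-s^2/b^2}\,ds,\qquad
\omega(\theta):=h\Big(\tan\frac\theta2-\frac\theta2\Big).
\]
We write $\Psi:=\Psi_h$ and $\Lambda:=\Lambda_h$. The function $\Lambda_b(d)$ is concave in $d$, nondecreasing in both variables, and equal to $\pi b$ for $d\ge2b$.

The next lemma adapts two classical arguments: the kinematic proof of Bonnesen's inequality~\cite{Santalo}, and the proof of L'Huilier's inequality by inner parallel sets~\cite{FT}.

\begin{lemma}\label{lem:iso}
Let $C$ be a convex body of diameter $d$.
\begin{itemize}
\item[(i)] $\Psi_b(C)\ge\Lambda_b(d)$.
\item[(ii)] Let $\Omega$ be the sum of $\omega(\theta_j)$ over the exterior angles $\theta_j$ at some corners of $C$. Then for some $x\in[0,1]$
\[
\Psi(C)\ge\pi h+\Omega(1-x)^2+\Big(\sqrt3\,d-\frac{4\pi h}3\Big)x+\frac{\pi h}3x^2 .
\]
In particular, if $d\ge4.7$, then $\Psi(C)\ge\pi h+\min(\Omega,1.9)$.
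\end{itemize}
\end{lemma}

\begin{proof}
(i) By Poincar\'e's formula, the integral of $\#(\partial C\cap\partial B_b(w))$ over $w\in\R^2$ equals $4b\Per C$. The disc $B_b(w)$ meets $C$ for a set of centers of area $\area C+b\Per C+\pi b^2$. For almost all of these centers the boundaries meet at least twice, unless one set contains the other. The disc lies in $C$ only for $w\in C_{-b}$. It contains $C$ only if $w$ is within $b$ of both ends of a diameter, and such $w$ form a set of area $\pi b^2-b\Lambda_b(d)$. Thus
\[
2b\Per C\ge\area C+b\Per C-\area C_{-b}+b\Lambda_b(d).
\]

(ii) Circumscribe about the unit disc the convex body $E$ that has the chosen corners, with the same normal cones, and is circular elsewhere. Then $\Per E=2(\pi+\Omega/h)$. For $t$ up to the inradius $\rho$ of $C$ we have $C_{-t}+tE\subset C$, so $\Per C_{-t}\le\Per C-t\Per E$. Integrate over $0\le t\le\min(\rho,h)$. With $x:=(1-\rho/h)_+$ this gives
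\[
\Psi(C)\ge x\Per C+(1-x)^2(\pi h+\Omega).
\]
In a direction at angle $\alpha$ to a diameter, the width of $C$ is at least $\max(2\rho,d|\cos\alpha|)$. By Cauchy's formula, $\Per C\ge\sqrt3\,d+2\pi\rho/3$. Substitution gives the first claim. The second follows since $\sqrt3\cdot4.7-4\pi h/3>3.8$.
\end{proof}

\subsection{Cells of a tree}

Let $T$ be a full tree with terminals on $\partial K$ and all other points in $\Int K$. It cuts $K$ into convex \emph{cells}. Each cell is bounded by an arc of $\partial K$ and a chain of edges, and two cells share at most one edge. For a convex body $C\subset K$ put
\[
\Phi(C):=\Per C-\frac{\area(C\setminus K_0)}h .
\]
Since $C_{-h}\subset C\cap K_0$, we have $\Phi(C)\ge\Psi(C)$. By Steiner's formula, $\area(K\setminus K_0)=h\Per K-\pi h^2$. Summing over the cells, we get
\begin{equation}\label{eq:sum}
2\len(T)=\sum_C\Phi(C)-\pi h .
\end{equation}

Put $\lambda:=0.0531$. Then
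\begin{equation}\label{eq:omega}
\omega(\pi/3)\ge\lambda\pi/3,\qquad \omega(\theta)\ge\lambda\theta-0.0223\quad\text{for }0\le\theta<\pi .
\end{equation}
The second inequality need only be checked where $\tan^2\frac\theta2=2\lambda/h$. If the arc of a cell has turning $\beta$, then its exterior angles sum to $2\pi-\beta$, and all but two of them equal $\pi/3$. So $\Omega+\lambda\beta\ge0.289$. For a cell of diameter $d$, Lemma~\ref{lem:iso} now gives
\begin{equation}\label{eq:cell}
\Phi(C)\ge\Lambda(d),\qquad
\Phi(C)+\lambda\beta\ge\Lambda^*(d):=\pi h+0.289-\frac{(4\pi h/3+0.578-\sqrt3\,d)_+^2}{4(\pi h/3+0.289)} .
\end{equation}
The function $\Lambda^*$ is concave and nondecreasing, and equals $\pi h+0.289$ for $d\ge2.84$.

The directions of consecutive edges of a cell differ by $\pi/3$. So at most three edges have positive projection onto the chord of its arc, and they are consecutive. If $\ell_1,\ell_2,\ell_3$ are their lengths (zero for a missing edge), then the chord $c$ satisfies
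\begin{equation}\label{eq:chord}
c\le w_1\ell_1+w_2\ell_2+w_3\ell_3,\qquad w_i\ge0,\quad w_1+w_3=w_2\le1,\quad w_1^2+w_2^2+w_3^2=\tfrac32 .
\end{equation}
In particular, $c$ is at most twice the longest edge of the cell.

\subsection{Numerical inequalities}

Define $G(d):=2d-0.255\,d^3$ for $d<0.55$. For larger $d$ put $G(d):=G_t(d)$, where $t$ is given by the table. By Lemma~\ref{lem:gain}, $G(d)$ bounds the gain of a face whose base has diameter at most $d$. The third row of the table bounds the linear pieces on both sides of each node.
\[
\begin{array}{l|ccccccccc}
d&0.55&0.72&1.12&1.3&1.6&1.8&2.03&2.11&2.65\\ \hline
t\text{ to the right of }d&t_0&120^\circ&90^\circ&90^\circ&75^\circ&75^\circ&60^\circ&60^\circ&45^\circ\\
G(d)\le&1.0543&1.3487&1.9485&2.1285&2.4285&2.5757&2.7471&2.7871&3.0575\\
\Lambda(d)\ge&1.0869&1.4104&2.1253&2.4172&2.8441&3.0716&3.2417&3.2524&\\
\Lambda^*(d)\ge&&&&&&&&3.2523&3.5222\\
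\Lambda_{0.726}(d)\ge&1.073&1.378&1.991&&&&&&
\end{array}
\]

\begin{lemma}\label{lem:num}
\begin{itemize}
\item[(i)] $\Lambda(d)-G(d)\ge0.172\,\min\big(d,\tfrac12(G(d)+\Delta)\big)^3$ for $d\le1.8$.
\item[(ii)] $\Lambda(d)-G(d)\ge0.268\,d-0.135$ for $d\le1.3$.
\item[(iii)] $\max(\Lambda,\Lambda^*)-G$ is at least $0.288$ on $[1.3,\,3.316]$, and at least $0.464$ on $[1.8,\,2.65]$.
\item[(iv)] $\Lambda_b(d)>G(d)$ if $b\ge0.726$ and $0<d\le2b$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d<0.55$ we have $\Lambda(d)\ge2d-0.08\,d^3$ and $\Lambda_{0.726}(d)\ge2d-0.17\,d^3$. This gives (i), (ii) and (iv) in that range.

For $d\ge0.55$, use the second entry of the minimum in (i). In (iii), use $\Lambda$ up to $2.11$ and $\Lambda^*$ after it. On each linear piece of $G$ the difference of the two sides is then concave, so it suffices to check the nodes. These are given in the table, together with $G(3.316)<3.2526$ and $\Lambda^*(3.316)>3.5414$.

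For (iv), the same argument with $\Lambda_{0.726}$ works up to $d=1.452$, where $0.726\,\pi>2.2807>G(1.452)$. For $d\ge1.452$ we have $\Lambda_b(d)\ge\pi d/2>G_{\pi/2}(d)\ge G(d)$.
\end{proof}

\section{Trees with terminals on \texorpdfstring{$\partial K$}{the boundary of K}}\label{sec:trees}

Call a point of $\partial K$ \emph{admissible} if it is not an inner point of a base. The \emph{weight} of an arc $A$ with admissible ends is
\[
g(A):=\min\big(4-\Delta,\ \max g(X)_+\big).
\]
The maximum is over the faces with base in $A$, and is zero if there are none. All bounds of Lemma~\ref{lem:gain} hold for $g(A)$.

A finite nonempty set $Z$ of admissible points cuts $\partial K$ into arcs. The largest of their weights, $g_{\max}$, does not depend on $Z$. Let $W(Z)$ be the sum of these weights minus $g_{\max}$.

In this section $T$ is a full tree whose terminals are admissible and whose other points lie in $\Int K$. Every cluster is such a tree. The weight $g(C)$ of a cell is the weight of its arc, and $W(T)$ is the value of $W$ on the set of terminals.

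\begin{definition}
The tree $T$ is a \emph{bridge} if it has exactly two branching points $V,V'$, and
\begin{itemize}
\item both cells adjacent to $[VV']$ have weight $4-\Delta$;
\item each of the other two cells has diameter less than $1.3$, and its branching point and two terminals form a triangle with all angles greater than $16^\circ$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:trees}
We always have $2\len(T)>W(T)$. If two cells have weight $4-\Delta$ and $T$ is not a bridge, then
\[
2\len(T)>W(T)+\Delta .
\]
\end{proposition}

The proof is by induction on the number of terminals, and it takes the rest of this section.

\subsection{Removal of long edges}

Let $Z_1$ and $Z_2$ be admissible sets that do not interlace on $\partial K$. Let $A$ and $A'$ be the two arcs of $Z_1\cup Z_2$ that run from one set to the other. We allow $A'$ to be a single common point, of weight zero. Then
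\begin{equation}\label{eq:subadd}
W(Z_1\cup Z_2)\le W(Z_1)+W(Z_2)+\min(g(A),g(A')).
\end{equation}
Indeed, let $A_i$ be the arc of $Z_i$ that contains the other set. One of $g(A_1),g(A_2)$ equals $g_{\max}$, and both are at least $\max(g(A),g(A'))$. All other arcs occur once on each side.

Apply~\eqref{eq:subadd} and the induction hypothesis to the full trees that make up a shortest network. A segment lying on $\partial K$ causes no trouble, since $g(A)\le2\len(A)$. We find that if $Z$ is a proper subset of the terminals of $T$, then every connected set containing $Z$ has length at least $W(Z)/2$.

Suppose that an edge of length $\ell$ borders a cell $C$ with $2\ell>g(C)+\Delta$. Remove this edge and apply~\eqref{eq:subadd} to the terminals of the two remaining parts. We get $2\len(T)>W(T)+\Delta$, as required. So we may assume that
\begin{equation}\label{eq:short}
2\ell\le g(C)+\Delta\quad\text{for every edge of every cell }C .
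\end{equation}
By~\eqref{eq:chord}, the chord of each cell is then at most $g(C)+\Delta\le4$.

\subsection{Trees with at most one heavy cell}

Call a cell \emph{heavy} if its weight exceeds $3.496$. The bound $G_{\pi/6}$ shows that the arc of a heavy cell has diameter greater than $4.7$. If there is at most one heavy cell, only the first claim of the proposition has to be proved.

\paragraph{Case 1. All cells have diameter less than $2h$.}
Let $d_0$ be the largest diameter, and put $b:=\max(0.726,\,d_0/2)<h$. Every set $C_{-b}$ has zero area. Since $\area K\ge h\Per K-\pi h^2$ and $\Per K\ge2\pi h$,
\[
2\len(T)=\sum_C\Psi_b(C)+\frac{\area K}b-\Per K\ge\sum_C\Psi_b(C)+\frac{\pi(h-b)^2}b-\pi b .
\]
Some cell has $\Psi_b(C)\ge\pi b-\pi(h-b)^2/b$. If $b=d_0/2$, take a cell of diameter $d_0$. If $b=0.726$, take a cell that meets $K_0$. Its diameter is at least $h$, and
\[
\Lambda_b(h)>1.878>\pi b-\pi(h-b)^2/b .
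\]
Every other cell has $\Psi_b(C)>g(C)$ by Lemmas~\ref{lem:iso}(i) and~\ref{lem:num}(iv). Hence $2\len(T)>W(T)$.

\paragraph{Case 2. Some cell has diameter at least $2h$, and at most one cell is heavy.}
A cell of weight at most $3.25$ satisfies $\Phi(C)>g(C)$. This follows from Lemma~\ref{lem:num}(iv) if its diameter is less than $2h$, and from $\Phi(C)\ge\pi h$ otherwise.

Let $m$ be the number of cells of weight greater than $3.25$. The bound $G_{\pi/4}$ shows that their diameters exceed $3.3$. If $m\le1$, choose a cell of diameter at least $2h$, taking the one of weight greater than $3.25$ if it exists. It cancels the term $-\pi h$ in~\eqref{eq:sum}, and the claim follows. If $m\ge2$, then by~\eqref{eq:cell} the sum of $\Phi$ over these $m$ cells, minus $\pi h$, is at least
\[
(m-1)\pi h+0.289\,m-2\pi\lambda>3.496\,(m-1).
\]
This exceeds the sum of their weights without the largest one. Again $2\len(T)>W(T)$.

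\subsection{Trees with two heavy cells}

Let $C$ and $C'$ be heavy cells. If the arc of one of them has diameter $d$, then $d>4.7$ and its chord is at most
\[
\min\big(4,\ G_{\pi/6}(d)+\Delta\big)\le\min(4,\ 2.93+0.134\,d).
\]
By Lemma~\ref{lem:arcs}, both arcs have turning greater than $3\pi/4$ and chord at least $2h$.

Call the remaining cells \emph{side cells}. Their arcs have total turning less than $\pi/2$, so for each of these arcs the diameter equals the chord $c$. From $c\le G_{\pi/4}(c)+\Delta$ we get $c\le3.316$. For a side cell $Y$ whose arc has turning $\beta$, put
\[
S(Y):=\Phi(Y)-g(Y),\qquad S^*(Y):=S(Y)+\lambda\beta .
\]
Let $d$ be the diameter of $Y$, and let $\ell$ be the length of any of its edges. Then \eqref{eq:cell}, \eqref{eq:short} and Lemma~\ref{lem:num} give
\begin{equation}\label{eq:side}
\begin{aligned}
&S\ge0.172\,\ell^3\quad\text{if }d\le1.8, &\qquad &S\ge0.268\,d-0.135\quad\text{if }d\le1.3,\\
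&S^*\ge0.288\quad\text{if }d\ge1.3, & &S^*\ge0.464\quad\text{if }d\ge1.8\text{ and }c\le2.65 .
\end{aligned}
\end{equation}
For the second line, apply Lemma~\ref{lem:num}(iii) at $\max(c,1.3)$ and at $\max(c,1.8)$ respectively. In particular, $S>0$ for every side cell. By~\eqref{eq:sum},
\begin{equation}\label{eq:Q}
2\len(T)-W(T)\ge Q-(4-\Delta),\qquad Q:=\Phi(C)+\Phi(C')-\pi h+\sum_YS(Y).
\end{equation}
So $Q>4$ proves both claims of the proposition, and $Q>4-\Delta$ proves the first.

\paragraph{Case 3. The heavy cells have no common edge.}
By~\eqref{eq:cell},
\[
Q\ge\pi h+0.578-2\pi\lambda+\sum_YS^*(Y)>3.496+\sum_YS^*(Y).
\]
We show that the last sum exceeds $0.504$.

\paragraph{Case 3a. Some side cell $Y$ has chord $c>2.65$.}
Two consecutive edges of $Y$ cannot both border heavy cells, since the third edge at their common vertex would belong to both $C$ and $C'$. So by~\eqref{eq:chord} and~\eqref{eq:short}, the cell $Y$ shares with another side cell an edge of length at least
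\[
c-\tfrac12\big(G_{\pi/4}(c)+\Delta\big)>1.089 .
\]
By~\eqref{eq:side}, these two cells contribute at least $0.288+0.172\cdot1.089^3>0.51$.

\paragraph{Case 3b. All side cells have chord at most $2.65$.}
Apply~\eqref{eq:chord} to $C$. It gives $\sum w_i\ell_i\ge2h$. The edges involved border different side cells, so $\ell_i\le1.561$ by~\eqref{eq:short}. If two of these side cells have diameter at least $1.8$, we are done by~\eqref{eq:side}.

If none of them does, use H\"older's inequality
\[
\Big(\sum w_i\ell_i\Big)^3\le\sum\ell_i^3\cdot\sum w_i\cdot\sum w_i^2 .
\]
It shows that these cells contribute at least $0.172\,(2h)^3/3>0.508$.

If exactly one of them does, let $w\in[0,1]$ be the coefficient of its edge. For the other two edges the same inequality gives
\[
\sum\ell_i^3\ge\frac{(2h-1.561\,w)^3}{(2-w)(3/2-w^2)}>0.26,
\]
since the fraction decreases in $w$. The total is at least $0.464+0.172\cdot0.26>0.508$.

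\paragraph{Case 4. The heavy cells have a common edge $e$.}
We assign a \emph{contribution} to each end of $e$, in such a way that $Q-\pi h$ is at least the sum of the two contributions.

The contribution of an end comes from the side cell at that end and from the corners of $C$ and $C'$ on that side of $e$. We may first enlarge $C$ and $C'$ near the end and record the change. Enlargements inside $K$ (Case~4c) are done first. Then $\Phi$ is bounded below by $\Psi$, and the other enlargements (Case~4d) are done. Finally we apply the last claim of Lemma~\ref{lem:iso}(ii) to the two convex bodies obtained. We never count more than $\omega(2\pi/3)<0.71$ towards $\Omega$ for one body at one end, so the cutoff $1.9$ plays no role.

Let $V$ be an end of $e$. If it is a branching point, let $Y$ be the side cell at $V$. Let $[VU]\subset\partial C$ and $[VU']\subset\partial C'$ be the other two edges at $V$, with lengths $\ell$ and $\ell'$.

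\paragraph{Case 4a. $V$ is a terminal.}
The exterior angles of $C$ and $C'$ at $V$ sum to $\pi$. Since $\omega$ is convex, the contribution is at least $2\omega(\pi/2)>0.44$.

\paragraph{Case 4b. $\diam Y\ge1.3$.}
Consider the corners of $C$ and $C'$ from $V$ up to $\partial K$, both ends included. Their exterior angles sum to $\pi+\beta$, where $\beta$ is the turning of the arc between $C$ and $C'$ on this side. All but two of these angles equal $\pi/3$. By~\eqref{eq:omega} and~\eqref{eq:side}, the contribution is at least
\[
\lambda\pi-0.0446+S^*(Y)>0.41 .
\]

\paragraph{Case 4c. $\diam Y<1.3$, and both $U$ and $U'$ are terminals.}
The chord $[UU']$, of length $c$, cuts $Y$ into a triangle and a cap. Let $p$ be the length of the arc of $Y$, and $J$ the area of the cap. Extend $e$ to the point $q\in[UU']$, and add the two parts of the triangle to $C$ and $C'$. The new sets $\tilde C$ and $\tilde C'$ are convex. By~\eqref{eq:melzak},
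\begin{equation}\label{eq:surgery}
\Phi(C)+\Phi(C')+\Phi(Y)-\Phi(\tilde C)-\Phi(\tilde C')\ge2(\ell+\ell'-|Vq|)+p-c-\frac Jh\ge(\sqrt3-1)c+p-\frac Jh .
\end{equation}
Apply Lemma~\ref{lem:gain}(i) with $t=t_0$. Let $y$ be the sum of the distances from $U$ and $U'$ to the tangent line at the point where $\theta=0$. Then
\[
g(Y)\le k(t_0)+p+(\sqrt3-1)c-y\sin t_0 .
\]
The cap lies in the trapezoid between the chord and this tangent. So $J\le cy/2\le0.65\,y\le hy\sin t_0$, and the right-hand side of~\eqref{eq:surgery} is at least $g(Y)-k(t_0)$.

Let $\pi/6\pm\alpha$, with $\alpha\ge0$, be the angles of the triangle at $U$ and $U'$. The exterior angles of $\tilde C$ and $\tilde C'$ at $q$ are $\pi/2\pm\alpha$. So the contribution is at least
\[
\omega\Big(\frac\pi2+\alpha\Big)+\omega\Big(\frac\pi2-\alpha\Big)-k(t_0)=\frac{2h}{\cos\alpha}-\frac{\pi h}2-k(t_0).
\]
This always exceeds $0.3427$, and it exceeds $0.406$ if $\alpha\ge14^\circ$.

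\paragraph{Case 4d. $\diam Y<1.3$, and one of the two points, say $U$, is a branching point.}
By~\eqref{eq:side}, $S(Y)\ge0.268\,|UU'|-0.135$.

If $\ell\le2h/\sqrt3$, add to $C$ the equilateral triangle on $[VU]$. No disc of radius $h$ in the enlarged body enters this triangle, so $C_{-h}$ does not change. The perimeter grows by $\ell$, the area grows by $\sqrt3\,\ell^2/4$, and a corner with exterior angle $2\pi/3$ appears. So $C$ contributes
\[
f_1:=\omega(2\pi/3)-\ell+\frac{\sqrt3}{4h}\ell^2 .
\]
If $\ell>2h/\sqrt3$, we use the corners at $V$ and $U$, and put $f_1:=2\omega(\pi/3)$.

Suppose that $\ell'\ge\ell$. Then $|UU'|\ge\sqrt3\,\ell$, and minimizing the quadratic gives $f_1+0.464\,\ell>0.537$. With the corner of $C'$ at $V$, the contribution exceeds $0.537+0.055-0.135>0.45$.

Suppose that $\ell'<\ell$. Then $\ell'<0.76$. The exterior angle of $C'$ at $U'$ is at least $\pi/6$: it is either $\pi/3$ or the interior angle of $Y$ at a terminal, and $\angle VU'U>\pi/6$. Add to $C'$ the right triangle with hypotenuse $[VU']$ and angle $\pi/3$ at $V$. The new body is convex. The excircle of this triangle at the hypotenuse has radius $(3+\sqrt3)\ell'/4<h$, so $C'_{-h}$ does not change. Thus $C'$ contributes
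\[
f_2:=\omega(\pi/2)-\frac{\sqrt3-1}2\,\ell'+\frac{\sqrt3}{8h}\ell'^2 .
\]
We have $|UU'|\ge\ell+\ell'/2$. Minimizing the quadratics gives $f_1+0.268\,\ell>0.388$ and $f_2+0.134\,\ell'>0.157$. So the contribution exceeds $0.41$.

\medskip
In every case an end contributes more than $0.3427$. So $Q>\pi h+0.6854>4-\Delta$, which proves the first claim. If one end contributes more than $0.406$, then $Q>\pi h+0.7487>4$. Otherwise both ends fall under Case~4c with $\alpha<14^\circ$. If in addition both heavy cells have weight $4-\Delta$, then $T$ is a bridge. Proposition~\ref{prop:trees} is proved. \qed

\section{Bridges}\label{sec:bridges}

\begin{lemma}\label{lem:bridge}
Suppose that a cluster of $\Sigma$ is a bridge with branching points $V,V'$. Then one of the two faces adjacent to $[VV']$ has gain at most $4-2\Delta=3.874$.
\end{lemma}

\begin{proof}
Let $X,X'$ be these faces, and let $Y,Y'$ be the third faces at $V,V'$. Each of the other four edges of the bridge lies in the common segment of two paths, one of $X$ or $X'$ and one of $Y$ or $Y'$. Consider, say, $[VU]=P_X\cap P_Y$, and let $z$ be the terminal on it. The point $U$ is an end of $P_X$, a branching point, or an end of $P_Y$.

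\paragraph{Case 1. $U$ is an end of $P_X$.}
Say $U=x_1$, so that $P_1=[x_1z]$. Put $\delta:=1-\dist(x_1,K)$, and use the function $s$ from the proof of Lemma~\ref{lem:gain}. The segment $P_1$ leaves $K$ at an angle greater than $16^\circ$ to the base of $X$. If this angle is acute, then the angle $\psi$ between $P_1$ and the curves parallel to $\partial K$ only grows along $P_1$, because $\dist(\cdot,K)$ is convex. If it is not acute, then $s$ does not increase from $z$ to $x_1$. Since $1-\cos\psi=\tan\frac\psi2\,\sin\psi$, in both cases
\[
\len(P_1)\ge s(x_1)-s(z)+(1-\delta)\tan8^\circ .
\]
Also $\len(P_2)\ge s(z')-s(x_2)$ and $s(x_2)-s(x_1)\le|x_1x_2|$.

Both $x_1$ and $x_2$ lie in the inner unit half-disc at the apex, and $x_1$ is at distance at least $\delta$ from its diameter. So $|x_1x_2|^2\le4-\delta^2$. Therefore
\[
g(X)\le2|x_1x_2|-0.14\,(1-\delta)\le3.86+0.14\,\delta-\delta^2/2<3.87 .
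\]

\paragraph{Case 2. $U$ is a branching point.}
The convex face $X$ has angles $2\pi/3$ at three consecutive vertices $V',V,U$. So $C_X$ lies in the triangle bounded by the line $VV'$, the line of the next side of $X$ at $U$, and the line through the two terminals joined to $V'$.

By Lemma~\ref{lem:faces}(iii) and~\eqref{eq:melzak}, the side of this triangle on the line $VV'$ is at most
\[
|UV|+|VV'|+\frac{1.3}{2\sqrt3}<4.38 .
\]
One adjacent angle is $60^\circ$, and the opposite angle lies between $16^\circ$ and $44^\circ$. So the triangle has diameter at most $4.38\sin104^\circ/\sin16^\circ<15.5$. Lemma~\ref{lem:gain}(iii) with $t=0.128$ gives $g(X)<3.872$.

\paragraph{Case 3. Neither of the above occurs for any of the four edges.}
We show that this is impossible. Now let $a,x_1,x_2$ refer to the face $Y$. Its path is $[x_1V]\cup[Vx_2]$. We claim that
\begin{equation}\label{eq:junction}
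|Vx_1|+|Vx_2|-|x_1x_2|\ge|Va|-h .
\end{equation}
The convex quadrangle $Vx_1ax_2$ has angle $2\pi/3$ at $V$ and angles at least $\pi/2$ at $x_1$ and $x_2$. So its angle at $a$ is at most $\pi/3$. Let $n$ and $u$ be the unit vectors along $a-V$ and $x_2-x_1$. Since $|ax_1|=|ax_2|$, the angle between them is $\pi/2+\alpha$ with $|\alpha|\le\pi/6$. Write $n=v_1+v_2$, where $v_i$ is the unit vector at angle $\pi/3$ to $n$ on the side of $x_i$. The left-hand side of~\eqref{eq:junction} is at least
\[
\langle v_1,x_1-V\rangle+\langle v_2,x_2-V\rangle-\langle u,x_2-x_1\rangle
=|Va|+\langle v_1+u,x_1-a\rangle+\langle v_2-u,x_2-a\rangle .
\]
Since $|ax_i|\le1$, the claim follows from
\[
|v_1+u|+|v_2-u|=2\sin\Big(\frac\pi{12}-\frac\alpha2\Big)+2\sin\Big(\frac\pi{12}+\frac\alpha2\Big)\le4\sin\frac\pi{12}=h .
\]
The same inequality holds for $Y'$ and its apex $a'$.

The polygonal chain $aVV'a'$ crosses $\partial K$ at two points that separate the arcs of the heavy cells. By Lemma~\ref{lem:arcs}(i) these points are at least $2h$ apart. So the chain has length at least $2+2h$.

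Delete $]VV'[$ from $\Sigma$, and replace each of $P_Y$ and $P_{Y'}$ by the segment joining its ends. By~\eqref{eq:junction} this saves at least $2$. No spoke ends on the removed part, so $M$ is still covered. Restore connectedness by adding the segment between the ends of $P_X$, whose length is at most $2$.

By minimality this segment has length exactly $2$, and the new set is also a minimizer. But then the midpoint of the segment is the apex of $X$, which lies on $M$. This contradicts Lemma~\ref{lem:onM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Suppose that $\Sigma$ meets $\Int K$. Let $X_0$ be a face with the largest $g(X)_+$. For every other face $X$, exactly one cluster $T(X)$ borders $C_X$ along an edge and separates it from $C_{X_0}$. Let $A(X)$ be the arc of the cell of $T(X)$ that contains $C_X$.

For each cluster, the cell containing $C_{X_0}$ has the largest weight, and each other cell corresponds in this way to exactly one face. So Proposition~\ref{prop:perimeter} can be written as
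\begin{equation}\label{eq:final}
2\big(\len(\Sigma)-L_0\big)\ge\sum_{T}\big(2\len(T)-W(T)\big)+\sum_{X\ne X_0}\big(g(A(X))-g(X)\big),
\end{equation}
where $T$ runs over the clusters. All terms of the first sum are positive by Proposition~\ref{prop:trees}. A term of the second sum is negative only if $g(X)>4-\Delta$, and it is then at least $-\Delta$. Call such a face $X\ne X_0$ \emph{long}. We match each long face with its own compensating term.

Edges of clusters have length at most $2$, so the chords of their cells are at most $4$. An arc of weight $4-\Delta$ has diameter greater than $5$. By Lemma~\ref{lem:arcs}(ii), every arc of a cluster with this weight has turning greater than $3\pi/4$. Hence there are no three such arcs with disjoint interiors.

Let $X$ be long. Then $g(X_0)>4-\Delta$ too, so $T(X)$ has exactly two cells of weight $4-\Delta$. In particular, different long faces have different clusters $T(X)$. If $T(X)$ is not a bridge, its term in the first sum exceeds $\Delta$.

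If $T(X)$ is a bridge, let $X'$ be the face opposite to $X$ across its middle edge. By Lemma~\ref{lem:bridge}, $g(X')\le4-2\Delta$, so $X'\ne X_0$. Since $A(X')\supset A(X)$, the term of $X'$ in the second sum is at least $\Delta$. Two long faces $X_1,X_2$ cannot give the same $X'$. Otherwise $A(X_1)$, $A(X_2)$ and the arc of the cell of $T(X')$ containing $C_{X_0}$ would be three arcs of weight $4-\Delta$ with disjoint interiors.

So the right-hand side of~\eqref{eq:final} is positive. This contradicts $\len(\Sigma)\le L_0$.

Therefore $\Sigma$ misses $\Int K$. By Lemma~\ref{lem:faces}, some convex face $X$ contains $\Int K$. If $a$ is its apex, then
\[
L_0\ge\len(\Sigma)\ge\len(P_X)=\Per X-2\dist(a,\Sigma)\ge\Per\conv(K\cup\{a\})-2\ge L_0 .
\]
All these inequalities are equalities. So $\overline X=\conv(K\cup\{a\})$, $\dist(a,\Sigma)=1$, and $\Sigma=P_X=H(a)$ has length $L_0$. Conversely, every horseshoe of length $L_0$ covers $M$, and so it is a minimizer.
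\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{th:main} locates a transition for long stadiums. For $R\ge R_*r$ the minimizers are horseshoes, and their length per unit length of the stadium tends to $2$. For $R<R_*r$ this ratio stays below $2$ by a fixed amount. It would be interesting to find its limit as a function of $R$, and to decide whether the minimizers just below the threshold have the shape shown in Fig.~\ref{fig:main}.

For an individual curve the threshold may be lower. For a circle of radius $R$, Miranda, Paolini and Stepanov~\cite{MPS} conjectured that horseshoes are optimal whenever $R>r$. Theorem~\ref{th:main} confirms this for $R\ge R_*r$, and smaller circles are not covered by the present argument.

\end{document}
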